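# A short proof of homological stability for Iwahori–Hecke algebras of type B and of all families with a growing tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Moselle's theorem that the Iwahori–Hecke algebras of type $B_n$ satisfy homological stability in the range $2d\le n-1$. The idea is to antisymmetrise the complex of injective words one letter at a time. The proof uses no double cosets and does not assume the result in type $A$. It applies unchanged to unequal parameters and to every family of Coxeter diagrams that grows a tail of type $A$, including type $D$. This answers a question of Hepworth.

## 1. Introduction

### The theorem

Take a finite Coxeter diagram with a chosen vertex $s_1$, and let $S_1$ be the set of its other vertices. Attach a path of unlabelled edges $s_1-s_2-s_3-\cdots$. Put
$$S_0=\emptyset,\qquad S_n=S_1\cup\{s_1,\dots,s_{n-1}\}\quad(n\ge1),$$
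and let $W_n$ be the Coxeter group on $S_n$, which may be infinite. Note that $s_i$ commutes with $S_m$ whenever $i>m$.

Type $B_n$ is the case $S_1=\{u\}$, with $u$ joined to $s_1$ by an edge labelled $4$. Type $A_{n-1}$ is the case $S_1=\emptyset$. For type $D_{n+1}$, take $S_1$ to be two non-adjacent vertices, each joined to $s_1$ by an unlabelled edge.

Let $R$ be a commutative ring. Choose units $q_s\in R^\times$, with $q_s=q_{s'}$ whenever $ss'$ has odd order. The Iwahori–Hecke algebra $H_n$ is the $R$-algebra generated by $T_s$ ($s\in S_n$), subject to the braid relations and $(T_s-q_s)(T_s+1)=0$. Its trivial module $\mathbf 1$ is $R$, with $T_s$ acting as $q_s$.

**Theorem 1.** *The stabilisation map*
$$\operatorname{Tor}^{H_{n-1}}_d(\mathbf 1,\mathbf 1)\longrightarrow \operatorname{Tor}^{H_n}_d(\mathbf 1,\mathbf 1)$$
*is an isomorphism for $2d\le n-1$.*

In type $B$ with all $q_s$ equal, this is exactly the main theorem of Moselle [Mo].

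### Previous results

For group algebras (all $q_s=1$), stability is due to Nakaoka [Na] in type $A$ and to Hepworth [H1] for general families. Hepworth [H2] proved Theorem 1 for Hecke algebras of type $A$, and asked whether it extends to the general families [H2, §1.5]. Moselle [Mo] proved it in type $B$. I know of no other proof in type $B$, and of no earlier proof for type $D$ or for general families.

In both [H2] and [Mo], most of the work goes into the acyclicity of a deformed complex of injective words. Moselle computes distinguished double coset representatives and applies the Mackey decomposition. He then filters by the positions of the negative letters and splits the $p$-th quotient into $2^{p-1}$ summands. After a reindexing and a twist by explicit braids, each summand is induced from Hepworth's type $A$ complex. The acyclicity of that complex is quoted from [H2, §§6–8], where it requires a second filtration argument, modelled on Kerz's proof [Ke] of Farmer's theorem [Fa].

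### What is new

We keep the complex of Hepworth and Moselle, and replace both acyclicity arguments by one short induction (§4). We do not track the position or sign of any letter. Instead we make words antisymmetric in their last two letters, then in their last three, and so on. By one identity (Lemma 4), the kernel of each step is a smaller complex *of the same family*, tensored with a projective module. The fully antisymmetric quotient is handled by comparing leading terms. This argument never examines the diagram on $S_1$, which is why it gives the general theorem.

The remaining ingredients are not new, but we include their proofs. Section 3 constructs the complex of [H2, Mo]. Section 5 is Quillen's standard spectral sequence argument, as in [Ke, Ga, H2]. Passing from ordered to oriented chains is classical, and our leading-term argument is in the spirit of those used for the $q$-Coxeter complex [De, Ma]. A related comparison of complexes for families of groups, by different methods, appears in [RW, §7]. No result of these papers is used below.

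## 2. Standard facts

Put $t_s=q_s^{-1}T_s$ and $t_i=t_{s_i}$. The $t_s$ satisfy the braid relations and act as $1$ on $\mathbf 1$. All the $s_i$ have the same parameter $q$, and their quadratic relation reads
$$e_it_i=e_i,\qquad\text{where } e_i:=t_i+q^{-1}.\tag{1}$$

Let $\ell$ be the length function. A generator $s$ is a *descent* of $w$ if $\ell(ws)<\ell(w)$. We use three textbook facts.

**(F1)** [Hu, §§7.1–7.3] The products $t_w$ along reduced words for $w\in W_n$ form an $R$-basis of $H_n$. If $\ell(xy)=\ell(x)+\ell(y)$, then $t_xt_y=t_{xy}$. In all cases, $t_xt_y$ is a linear combination of elements $t_w$ with $\ell(w)\le\ell(x)+\ell(y)$.

**(F2)** [BB, Proposition 2.4.4] Let $J\subseteq S_n$. Each $w\in W_n$ is uniquely a product $xv$, where $x$ has no descent in $J$ and $v\in\langle J\rangle$. Moreover $\ell(xv)=\ell(x)+\ell(v)$. Hence $H_n$ is a free right module over the subalgebra $H_J=\langle t_s:s\in J\rangle$, with these $t_x$ as a basis.

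**(F3)** [Hu, §§5.3–5.4] The group $W_n$ acts on the real vector space with basis the simple roots $\alpha_s$. The vector $w\alpha_s$ is negative (all coordinates $\le0$) if $s$ is a descent of $w$, and positive (all coordinates $\ge0$) otherwise. Writing $\alpha_i=\alpha_{s_i}$, we have $s_i\alpha_j=\alpha_i+\alpha_j$ if $|i-j|=1$, and $s_i\alpha_j=\alpha_j$ if $|i-j|>1$.

## 3. The complex

For $1\le m\le i$, put $c_{i,m}=t_{i-1}t_{i-2}\cdots t_m$, so that $c_{m,m}=1$. Commutations and a single braid move give
$$t_j\,c_{i,m}=c_{i,m}\,t_{j+1}\qquad(m\le j\le i-2).\tag{2}$$
Define
$$b_{m,n}=\sum_{i=m}^n(-1)^{i-m}c_{i,m}\in H_n,$$
with the convention $b_{m,m-1}=0$. Since $b_{m,n}$ commutes with $H_{m-1}$, we have left $H_n$-modules and maps
$$D(n)^m=H_n\otimes_{H_m}\mathbf 1\qquad(0\le m\le n),$$
$$\partial\colon D(n)^{m-1}\to D(n)^m,\qquad h\otimes1\mapsto h\,b_{m,n}\otimes 1 .$$

To see that $\partial^2=0$, let $m\le i<j\le n$. By (2),
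$$c_{j,m}\,c_{i+1,m+1}=c_{i,m}\,c_{j,m}=c_{i,m}\,c_{j,m+1}\,t_m.$$
The terms of $b_{m,n}b_{m+1,n}$ therefore pair off to give
$$b_{m,n}\,b_{m+1,n}=\sum_{m\le i<j\le n}\pm\, c_{i,m}\,c_{j,m+1}\,(1-t_m),$$
which vanishes in $H_n\otimes_{H_{m+1}}\mathbf 1$.

**Theorem 2.** *The complex $D(n)^0\to D(n)^1\to\cdots\to D(n)^n\to0$ is exact in all positive degrees.*

In type $B$, the module $D(n)^m$ is Moselle's $\mathcal D^\pm(n)_{n-m-1}$, so Theorem 2 contains the acyclicity theorem of [Mo].

## 4. Proof of Theorem 2

Fix $n\ge1$ and write $H=H_n$. For $j\ge1$, consider the left ideal
$$L_j=He_j+He_{j+1}+\dots+He_{n-1},$$
which is zero for $j\ge n$. It is also a right $H_{j-1}$-submodule, because $e_j,\dots,e_{n-1}$ commute with $H_{j-1}$.

The following picture is only motivation. In type $B$ with all parameters $1$, the basis of $D(n)^m$ consists of signed injective words occupying positions $m+1,\dots,n$. Dividing by $L_j$ makes the words antisymmetric in positions $j,\dots,n$. Lemma 4 expresses the fact that $(a,b)+(b,a)$ is a cycle.

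### 4.1. Antisymmetrising

For $0\le m\le n$, let $X_m$ be the set of elements of $W_n$ with no descent in
$$J_m=S_m\cup\{s_{m+1},\dots,s_{n-1}\}.$$
For $m\geq1$ we have $J_m=S_n\setminus\{s_m\}$.

**Lemma 3.** *$H/L_{m+1}$ is a free right $H_m$-module with basis $\{t_x: x\in X_m\}$.*

*Proof.* We have $H_{J_m}=H_m\otimes_RA$, where $A=\langle t_{m+1},\dots,t_{n-1}\rangle$. The left ideal $\sum_{i>m}Ae_i$ is the kernel of the character $A\to R$ given by $t_i\mapsto-q^{-1}$. By (F2), $H=\bigoplus_{x\in X_m}t_x(H_m\otimes_RA)$, and dividing by $L_{m+1}$ replaces $A$ by $R$ in each summand. ∎

**Lemma 4.** *If $1\le m\le j<n$ and $z\in L_j$, then*
$$z\,b_{m,n}\equiv z\,b_{m,j-1}\pmod{L_{j+1}}.$$
*In particular, $L_j\,b_{m,n}\subseteq L_j$ and $L_m\,b_{m,n}\subseteq L_{m+1}$.*

*Proof.* Consider $e_jb_{m,n}=\sum_{i=m}^n(-1)^{i-m}e_jc_{i,m}$. The terms with $i<j$ add up to $e_jb_{m,j-1}$. The terms $i=j$ and $i=j+1$ cancel by (1). The terms with $i\ge j+2$ equal $\pm c_{i,m}e_{j+1}$ by (2), so they lie in $L_{j+1}$. This proves the congruence for $z\in He_j$.

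It follows that $e_jb_{m,n}\in L_j$. Applying this to each index greater than $j$ gives $L_{j+1}b_{m,n}\subseteq L_{j+1}$. So for $z\in L_{j+1}$, both sides of the congruence lie in $L_{j+1}$. Since $L_j=He_j+L_{j+1}$, we are done. ∎

By the two inclusions in Lemma 4, the differential $\partial$ descends to quotient complexes $Q_j$ of $D(n)$, defined for $1\le j\le n$ by
$$Q_j^m=\bigl(H/L_{\max(j,\,m+1)}\bigr)\otimes_{H_m}\mathbf 1 .$$
They form a tower
$$D(n)=Q_n\twoheadrightarrow Q_{n-1}\twoheadrightarrow\cdots\twoheadrightarrow Q_1 .$$

### 4.2. The bottom of the tower

Put $\gamma_m=s_{n-1}s_{n-2}\cdots s_m$, with $\gamma_n=1$. This is the only reduced word for $\gamma_m$, so $\gamma_m$ has no descent other than $s_m$.

**Lemma 5.** *Let $1\le m<n$ and $x\in X_m$. Then either $x\gamma_{m+1}\in X_{m+1}$, or $x=y\gamma_m$ with $\ell(x)=\ell(y)+\ell(\gamma_m)$.*

For a signed permutation $x$, the two cases are simply $x(m)<x(n)$ and $x(m)>x(n)$.

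*Proof.* Since $\gamma_{m+1}\in\langle J_m\rangle$, fact (F2) shows that $x\gamma_{m+1}$ and $\gamma_{m+1}$ have the same descents in $J_m$. So if $x\gamma_{m+1}\notin X_{m+1}$, then $s_m$ is a descent of $x\gamma_{m+1}$. That is,
$$x\gamma_{m+1}\alpha_m=x(\alpha_m+\dots+\alpha_{n-1})$$
is negative. As $x\alpha_i$ is positive for $i>m$, the vector
$$x(\alpha_m+\dots+\alpha_k)=xs_m\cdots s_{k-1}\alpha_k$$
is then negative for every $m\le k<n$. Hence the length drops at each step of the sequence $x,\ xs_m,\ xs_ms_{m+1},\ \dots,\ x\gamma_m^{-1}$. ∎

**Lemma 6.** *$Q_1$ is exact in positive degrees.*

*Proof.* Exactness in degree $n$ holds because $b_{n,n}=1$. Let $1\le m<n$.

By Lemma 3, $Q_1^m$ has $R$-basis $\{t_x\otimes1:x\in X_m\}$. If $w=xv$ as in (F2) with $J=J_m$, then $t_w\otimes 1$ is a scalar multiple of $t_x\otimes1$. So rewriting in this basis never increases length. The same holds in degree $m+1$. Also, by (F1), whenever $\ell(y\gamma_k)=\ell(y)+\ell(\gamma_k)$ we have
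$$t_y\,b_{k,n}=\pm\, t_{y\gamma_k}+(\text{terms of smaller length}).\tag{3}$$

Call $x\in X_m$ *good* if $x\gamma_{m+1}\in X_{m+1}$. If $x$ is not good, then Lemma 5 and (3) with $k=m$ show that $t_x\otimes1$ is a boundary plus shorter terms. By induction on length, every cycle in $Q_1^m$ is therefore homologous to a cycle
$$z=\sum_{x\text{ good}}a_x\,t_x\otimes1,\qquad a_x\in R.$$

Suppose $z\ne0$, and choose $x$ of maximal length with $a_x\neq0$. By (F2), formula (3) with $k=m+1$ applies to every term of $z$. It shows that the basis element $t_{x\gamma_{m+1}}\otimes1$ of $Q_1^{m+1}$ has coefficient $\pm a_x$ in $\partial z$. This contradicts $\partial z=0$. ∎

### 4.3. Climbing the tower

We prove Theorem 2 by induction on $n$, the case $n=0$ being vacuous. Let $1\le j<n$ and put $M=L_j/L_{j+1}$. Consider the exact sequence of right $H_{j-1}$-modules
$$0\to M\to H/L_{j+1}\to H/L_j\to0 .$$
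Both $H/L_{j+1}$ and $H/L_j$ are free, by Lemma 3 and the freeness of $H_j$ over $H_{j-1}$. So the sequence splits and $M$ is projective.

Consequently, the kernel of $Q_{j+1}\to Q_j$ is $M\otimes_{H_m}\mathbf 1$ in each degree $m\le j-1$. In degrees $m\ge j$ it is zero by definition. By Lemma 4, its differential into degree $m\le j-1$ is right multiplication by $b_{m,j-1}$. We thus have a short exact sequence of complexes
$$0\longrightarrow M\otimes_{H_{j-1}}D(j-1)\longrightarrow Q_{j+1}\longrightarrow Q_j\longrightarrow0 .$$

The left-hand complex is exact in positive degrees, by the induction hypothesis and the projectivity of $M$. So if $Q_j$ is exact in positive degrees, then so is $Q_{j+1}$. Starting from Lemma 6, we conclude that $Q_n=D(n)$ is exact in positive degrees. ∎

## 5. Proof of Theorem 1

Write $h_e(m)=\operatorname{Tor}_e^{H_m}(\mathbf 1,\mathbf 1)$, and write $\sigma$ for the stabilisation maps. We argue by induction on $d$. For $d=0$, the map $\sigma$ is the identity of $R$. So let $d\ge1$ and $n\ge2d+1$.

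**The spectral sequence.** Let $F\to\mathbf 1$ be a free resolution by right $H_n$-modules. By (F2), it is also a free resolution over each $H_m$ with $m\le n$. So
$$F\otimes_{H_n}D(n)^m=F\otimes_{H_m}\mathbf 1$$
computes $h_*(m)$, and the projection $F\otimes_{H_{m-1}}\mathbf 1\to F\otimes_{H_m}\mathbf 1$ induces $\sigma$.

Form the double complex with $F_e\otimes_{H_n}D(n)^{n-k}$ in bidegree $(k,e)$, for $0\le k\le n$. By Theorem 2 and the freeness of $F_e$, its total homology vanishes in degrees less than $n$. Filtering by $k$ gives a first-quadrant spectral sequence with
$$E^1_{k,e}=h_e(n-k),\qquad E^\infty_{k,e}=0\quad\text{for }k+e<n.$$

**The first differential.** Right multiplication by $c_{i,m}$ is an $H_{m-1}$-linear chain map $F\to F$ lifting the identity of $\mathbf 1$. It is therefore $H_{m-1}$-linearly homotopic to the identity. So each $c_{i,m}$ induces $\sigma\colon h_e(m-1)\to h_e(m)$.

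The element $b_{n-k+1,n}$ is an alternating sum of $k$ such terms. Hence the differential $E^1_{k,e}\to E^1_{k-1,e}$ is $\sigma$ for odd $k$ and zero for even $k$. For $2i+1\le n$, it follows that $E^2_{2i,e}$ and $E^2_{2i+1,e}$ are the cokernel and the kernel of
$$\sigma\colon h_e(n-2i-1)\to h_e(n-2i).$$
We must show that $E^2_{0,d}=E^2_{1,d}=0$.

**The induction step.** Suppose $0\le e<d$ and $e+i\le d$. Then $0\le 2e\le n-2i-1$, so the map just displayed is an isomorphism by the induction hypothesis. Thus
$$E^2_{k,e}=0\qquad\text{whenever } e<d\ \text{ and }\ e+\lfloor k/2\rfloor\le d.\tag{4}$$

On page $r\ge2$, no nonzero differential leaves position $(0,d)$ or $(1,d)$. A differential entering either position starts at $(k,d-r+1)$ with $k\le r+1$. Since $\lfloor (r+1)/2\rfloor\le r-1$, its source vanishes by (4). Therefore $E^2_{0,d}=E^\infty_{0,d}$ and $E^2_{1,d}=E^\infty_{1,d}$. Both are zero, because $d+1\le2d<n$. ∎
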